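\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\qc}[1]{[\![#1]\!]}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Nonbinary stabilizer codes of distance three]{The parameters of nonbinary stabilizer codes of distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime or $q=4$, let $k\geq1$, and put $s=n-k$. We prove that an $\qc{n,k}_q$ stabilizer code correcting one error exists if and only if $s\geq4$ and $n$ is at most $(q^s-1)/(q^2-1)$ for even $s$, or at most $(q^s-q^3)/(q^2-1)+1$ for odd $s$. The same criterion holds for $\F_q$-linear stabilizer codes over every field with $q\geq 3$ elements. For arbitrary stabilizer codes over such a field, we show that existence is equivalent to that of a partial spread with the corresponding parameters, with fewer than $q^2$ possible exceptions. A classification for all lengths was previously available for qubits.
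\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
Let $q$ be a prime power. An $\qc{n,k}_q$ \emph{stabilizer code} is a $q^k$-dimensional joint eigenspace of a commuting group of generalized Pauli operators on $(\mathbb{C}^q)^{\otimes n}$ (see~\cite{CRSS,Go} for $q=2$, and~\cite{AK,KKKS,Ra} in general). We call it an $\qc{n,k,3}_q$ code if its minimum distance is \emph{at least} three, that is, if it corrects an arbitrary error in one position. Its \emph{redundancy} is $s=n-k$.

The first existence question about these codes is which lengths are possible for a given redundancy. For classical linear codes, it is answered by shortening the Hamming codes. Deleting a position from a stabilizer, however, usually destroys commutativity. So the longest code need not be as long as its classical counterpart, and shorter lengths may be missing. Moreover, a stabilizer code may be \emph{degenerate}: different correctable errors may have the same syndrome.

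For qubits, the question was answered by Yu, Bierbrauer, Dong, Chen, and Oh~\cite{YBDCO}.
\begin{theorem}\label{thm:binary}
Let $4\leq s<n$. An $\qc{n,n-s,3}_2$ code exists if and only if
\begin{align*}
(2^s-1)/3-n&\in\{0,4,5,6,\ldots\}&&\text{for even $s$},\\
(2^s-8)/3-n&\in\{0,2,3,4,\ldots\}&&\text{for odd $s$}.
\end{align*}
\end{theorem}
For general $q$, Bierbrauer and Edel~\cite{BE} constructed the following families (also see~\cite{AK}).
\begin{theorem}\label{thm:BE}
Let $q\geq3$ and $s\geq4$. There is an $\qc{n,n-s,3}_q$ code for $n=q^{s-2}$, for $n=(q^s-1)/(q^2-1)$ if $s$ is even, and for $n=(q^s-q^3)/(q^2-1)$ if $s$ is odd.
\end{theorem}
Redundancy four is the case of quantum MDS codes. It was treated by Li and Xu~\cite{LX} for odd $q$, and more generally by Jin, Ling, Luo, and Xing~\cite{JLLX} (also see~\cite{GR}).
\begin{theorem}\label{thm:MDS}
If $q\geq3$ and $4\leq n\leq q^2+1$, then there is an $\qc{n,n-4,3}_q$ code.
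\end{theorem}
Further codes of distance three were constructed for $q=3$ in~\cite{CL} and for $q=5$ in~\cite{Li}. To our knowledge, no counterpart of Theorem~\ref{thm:binary} was known for any $q>2$. Our first main result provides one.
\begin{theorem}\label{thm:main}
Let $q$ be an odd prime or $q=4$, and let $0\leq s<n$. An $\qc{n,n-s,3}_q$ code exists if and only if $s\geq4$ and
\begin{equation}\label{eq:main}
n\leq
\begin{cases}
\dfrac{q^s-1}{q^2-1}&\text{if $s$ is even},\\[3mm]
\dfrac{q^s-q^3}{q^2-1}+1&\text{if $s$ is odd}.
\end{cases}
\end{equation}
For every prime power $q\geq3$, the same conditions characterize the existence of an $\F_q$-linear $\qc{n,n-s,3}_q$ code. In all cases, the code can be chosen nondegenerate.
\end{theorem}
Thus the missing lengths in Theorem~\ref{thm:binary} are special to qubits. For odd $s$, the longest code has one more position than the longest code in Theorem~\ref{thm:BE}.

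Theorem~\ref{thm:main} follows from a result that covers all stabilizer codes over all fields with at least three elements. Write $q=b^e$, where $b$ is a prime power, and put $t=2e$. By an \emph{$(n,N)$-code}, where $N<en$, we mean an $\F_b$-linear $q$-ary stabilizer code of length $n$, dimension $q^n/b^N$, and minimum distance at least three. If $b$ is prime, then the linearity requirement is no restriction. A \emph{partial $t$-spread} of a vector space is a set of $t$-dimensional subspaces, any two of which meet in $\{0\}$. Let $\mu_b(N,t)$ be the largest size of a partial $t$-spread of $\F_b^N$.
\begin{theorem}\label{thm:general}
Let $q=b^e\geq3$, $t=2e$, and $N<en$.
\begin{enumerate}
\item[(i)] If an $(n,N)$-code exists, then $N\geq2t$ and $n\leq\mu_b(N,t)$.
\item[(ii)] If $N\geq 2t$ and $n\leq b^{N-t}+\mu_b(N-t,t)$, then a nondegenerate $(n,N)$-code exists.
\item[(iii)] Fewer than $q^2$ pairs $(n,N)$ satisfy the inequalities in {\rm(i)} but not those in {\rm(ii)}. No such pair has $t>(b^r-1)/(b-1)$, where $r=N\bmod t$.
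\end{enumerate}
\end{theorem}
A partial $t$-spread of size $n$ in $\F_b^N$ is the geometric form of a check matrix with $N$ rows for a classical $\F_b$-linear single-error-correcting code of length $n$ over $q^2$ symbols. So Theorem~\ref{thm:general} says that, for $q\geq3$, commutativity excludes at most finitely many of the classical parameter sets with $2t\leq N<en$.

The proof starts from Beutelspacher's partial spreads~\cite{Be} and chooses a symplectic form for each member so that the forms cancel. For $e=1$, this amounts to finding words of prescribed weight in Rains's puncture code~\cite{Ra}. As in~\cite{SK}, we obtain such words from polynomials. For $e\geq2$, we use forms that are not scalar multiples of one another, which lets us cancel the contribution of an arbitrary partial spread. Combining noncommuting blocks in this way is related to the pasting constructions of~\cite{Go2,YBDCO}. Section~\ref{sec:2} sets up the geometry, and Section~\ref{sec:3} contains the proofs of the two theorems.

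\section{Balanced partial spreads}\label{sec:2}
From now on, $q=b^e\geq3$, $t=2e$, and $F=\F_b$. Dimensions are taken over $F$. We put
\[
\mu(N)=\mu_b(N,t)\quad\text{and}\quad \nu(N)=b^{N-t}+\mu(N-t).
\]

We use the standard description of stabilizer codes~\cite{AK,KKKS}. The $t$-dimensional space $E=\F_q^2$ carries the nondegenerate alternating form
\[
\langle(x,z),(x',z')\rangle=\Tr_{\F_q/F}(zx'-z'x),
\]
which we extend to $E^n$ by summing over the positions. The \emph{weight} of a vector of $E^n$ is its number of nonzero entries in $E$. An $(n,N)$-code is given by an $N$-dimensional subspace $C$ of $E^n$ such that $C\subseteq C^\perp$ and every vector of weight at most two in $C^\perp$ belongs to $C$. It is nondegenerate if zero is the only such vector.

We shall need two known results. The first is the quantum Singleton bound~\cite[Theorem~2]{Ra}, by which a $q$-ary quantum code of length $n$, distance $d$, and dimension greater than one has dimension at most $q^{n-2d+2}$. The second is the following theorem of N\u{a}stase and Sissokho~\cite{NS}. The cases $r\leq1$ go back to~\cite{An,Be,HP}, and the case $r=b=2$ is due to Kurz~\cite{Ku}.
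\begin{theorem}\label{thm:NS}
Let $N>t$ and $r=N\bmod t$. If $t>(b^r-1)/(b-1)$, then
\[
\mu_b(N,t)=\frac{b^N-b^{t+r}}{b^t-1}+1.
\]
\end{theorem}

For a vector space $V$, we identify $\Lambda^2V$ with the space of alternating forms on the dual space $V^*$, by $(u\wedge v)(f,g)=f(u)g(v)-f(v)g(u)$. If $U$ is a subspace of $V$, then $\Lambda^2U\subseteq\Lambda^2V$. A bivector in $\Lambda^2U$ is \emph{nondegenerate} if it is nondegenerate as a form on $U^*$. We say that a partial $t$-spread $\Sp$ of $V$ is \emph{balanced} if there are nondegenerate bivectors $\omega_U\in\Lambda^2U$ with
\[
\sum_{U\in\Sp}\omega_U=0.
\]
The next lemma is a version of the usual geometric description of quantum codes (e.g., see~\cite{BCH,BFGMP}).
\begin{lemma}\label{lem:code}
Let $N'\leq N<en$. If $F^{N'}$ has a balanced partial $t$-spread of size $n$, or if there is a nondegenerate $(n,N')$-code, then there is a nondegenerate $(n,N)$-code.
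\end{lemma}
\begin{proof}
Let $U_1,\ldots,U_n$ form a balanced partial $t$-spread of $V=F^{N'}$, with bivectors $\omega_1,\ldots,\omega_n$. Choose isometries $\varphi_i:(U_i^*,\omega_i)\to E$, and set
\[
C_0=\{(\varphi_1(f|_{U_1}),\ldots,\varphi_n(f|_{U_n})):f\in V^*\}.
\]
Then $\dim C_0\leq N'$, and $C_0\subseteq C_0^\perp$ because $\sum_i\omega_i=0$. For $x\in E^n$, define $u_i\in U_i$ by $\langle x_i,\varphi_i(g)\rangle=g(u_i)$ for all $g\in U_i^*$. Then $u_i=0$ if and only if $x_i=0$, and $x\in C_0^\perp$ if and only if $\sum_iu_i=0$. Hence $C_0^\perp$ has no vector of weight one or two.

Under the second hypothesis, such a space $C_0$ is given. In either case, extend $C_0$ to a totally isotropic subspace $C$ of dimension $N$, and note that $C^\perp\subseteq C_0^\perp$.
\end{proof}

We now recall Beutelspacher's construction and fix notation for the rest of the paper. Let $N\geq 2t$ and $m=N-t$. Let $K=F(\theta)$ be the extension of degree $m$, and let $T$ be the span of $1,\theta,\ldots,\theta^{t-1}$. In $V=T\oplus K$, we identify $K$ with the second summand and put
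\[
U_a=\{(x,ax):x\in T\}\qquad(a\in K).
\]
The subspaces $U_a$ meet each other and $K$ trivially. Together with any partial $t$-spread of $K$, they form a partial $t$-spread of $V$. In particular,
\begin{equation}\label{eq:nu}
\mu(N)\geq\nu(N)>b^{N-t}.
\end{equation}

For $\omega\in\Lambda^2T$, let $\omega^a\in\Lambda^2U_a$ be its image under $x\mapsto(x,ax)$. For a function $w:K\to\Lambda^2T$, set
\[
S(w)=\sum_{a\in K}w(a)^a.
\]
We regard $K$ as the affine space $F^m$. Polynomials on $K$ are polynomials over $F$ in the $m$ coordinates. A function $w$ from $K$ to an $F$-space is \emph{$i$-null} if $\sum_aP(a)w(a)=0$ for all polynomials $P$ of degree at most $i$.

In the expansion of $(x\wedge y)^a=(x,ax)\wedge(y,ay)$, every term is constant or linear in $a$, except for the quadratic term $ax\wedge ay\in\Lambda^2K$. Therefore
\begin{equation}\label{eq:inK}
S(w)\in\Lambda^2K\quad\text{if $w$ is $1$-null}.
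\end{equation}
Let $\delta=1\wedge\theta\in\Lambda^2T$. For a $1$-null function $\lambda:K\to F$, the same expansion gives
\begin{equation}\label{eq:S}
S(\lambda\delta)=\sum_{a\in K}\lambda(a)\,(a\wedge\theta a)\in\Lambda^2K.
\end{equation}
This sum is zero if $\lambda$ is $2$-null.

\begin{remark}\label{rmk:null}
A polynomial of degree less than $j(b-1)$ has sum zero over $F^j$. Hence a polynomial of degree at most $j(b-1)-i-1$ on a $j$-dimensional affine subspace of $K$, extended by zero, is $i$-null.
\end{remark}

We will also use the function $\pi:K\to F$ that takes the value $1$ at $0$ and $1+\theta$, the value $-1$ at $1$ and $\theta$, and is zero elsewhere. It is $1$-null, and~\eqref{eq:S} gives
\begin{equation}\label{eq:pi}
S(\pi\delta)=1\wedge\theta^2.
\end{equation}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:3}
We begin with the upper bound. As in the binary case~\cite{Go,YBDCO}, we discard the positions on which the code is degenerate.
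\begin{lemma}\label{lem:upper}
If an $(n,N)$-code exists, then $N\geq2t$ and $n\leq\mu(N)$. If the code is degenerate, then $n\leq b^{N-t}$.
\end{lemma}
\begin{proof}
The Singleton bound gives $b^N\geq q^4$, so $N\geq2t$. Let $D$ be the span of the vectors of weight at most two in $C$, and let $h=\dim D$. The set $I$ of positions on which $D$ is not identically zero has size at most $2h$. For $i\notin I$, define
\[
\sigma_i:E\to(C/D)^*,\qquad \sigma_i(x)(c+D)=\langle x,c_i\rangle.
\]
A relation $\sigma_i(x)=0$, or $\sigma_i(x)+\sigma_j(y)=0$ with $i\neq j$, gives a vector of weight at most two in $C^\perp$ that vanishes on $I$. This vector lies in $D$, so it is zero. Thus the images of the maps $\sigma_i$ form a partial $t$-spread of size $n-|I|$ in a space of dimension $N-h$. If $h=0$, then $n\leq\mu(N)$.

Suppose that $h\geq1$. Counting nonzero vectors gives
\[
n\leq g(h):=2h+\frac{b^{N-h}-1}{b^t-1}.
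\]
Since $g$ is convex, it suffices to bound $g(1)$ and $g(N)$. We have $b^m\geq b^t\geq9$, and so
\[
g(1)\leq 2+\tfrac{9}{16}\,b^m\leq b^m.
\]
Also $g(N)=2N\leq4m\leq b^m$, since either $b\geq3$ and $m\geq2$, or $b=2$ and $m\geq4$. Hence $n\leq b^m$, and $b^m<\mu(N)$ by~\eqref{eq:nu}.
\end{proof}

The next three lemmas deal with $e=1$. In this case $b=q$ and $t=2$, and every nonzero bivector on a $2$-dimensional space is nondegenerate. The first lemma is Theorem~\ref{thm:MDS} in the form that our induction requires, and we include a proof.
\begin{lemma}\label{lem:four}
Let $e=1$ and $4\leq n\leq q^2+1$. Then $F^4$ has a balanced partial $2$-spread of size $n$.
\end{lemma}
\begin{proof}
Here $m=2$. Call $\lambda:K\to F$ \emph{good} if it is $1$-null and $S(\lambda\delta)\neq0$. Given a good $\lambda$, take the subspaces $U_a$ with $\lambda(a)\neq0$, with bivectors $\lambda(a)\delta^a$, and the subspace $K$, with bivector $-S(\lambda\delta)$. They form a balanced partial spread. So we need a good function of each support size $j$ with $3\leq j\leq q^2$. Since $q\geq3$, a good function and a $1$-null function with disjoint supports have a good linear combination whose support is the union of the two supports.

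Let $\{a+cv:c\in F\}$ be a line of $K$, and let $I\subseteq F$ with $|I|\geq3$. Unless $|I|=q=4$, there is a monic polynomial $g$ of degree $|I|-3$ without roots in $I$: take a constant, a linear polynomial with its root outside $I$, or an irreducible polynomial. Put
\[
\lambda(a+cv)=g(c)\prod_{c'\in I\setminus\{c\}}(c-c')^{-1}\qquad(c\in I),
\]
and $\lambda=0$ elsewhere. By Lagrange interpolation, $\sum_c c^i\lambda(a+cv)$ is $0$ for $i=0,1$ and is $1$ for $i=2$. So $\lambda$ is good, with $S(\lambda\delta)=v\wedge\theta v$.

If $q\geq5$, then each $j$ is a sum of at most $q$ integers between $3$ and $q$, and we combine such functions on parallel lines.

Let $q=4$. On parallel lines, we combine good functions on three points with constant functions on whole lines, which are $1$-null. This gives all $j$ except $4,5,8,16$. Since $\theta^2\notin F$, the function $\pi$ is good by~\eqref{eq:pi}. Its support is an additive subgroup, so its translates give $j=4,8,16$. For $j=5$, take good functions $\lambda_1,\lambda_2$ on two triples that lie on different lines and share a point. At most one $c\in F\setminus\{0\}$ makes $\lambda_1+c\lambda_2$ vanish at that point, and at most one makes it fail to be good. So some $c$ does neither.

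Let $q=3$. Choose $\theta^2=-1$ and write $a=x+y\theta$, so that $a\wedge\theta a=(x^2+y^2)(1\wedge\theta)$. A quadratic polynomial is $1$-null by Remark~\ref{rmk:null}. By~\eqref{eq:S}, it is good if its coefficients of $x^2$ and $y^2$ have nonzero sum. Thus the polynomials
\begin{gather*}
x^2-1,\quad x(x+y),\quad x^2+y^2-1,\quad x^2,\\
x(x+y)-1,\quad x^2+y^2,\quad x^2+1
\end{gather*}
are good. Their support sizes are $3,4,\ldots,9$, respectively.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $e=1$, $m\geq3$, and $q^{m-1}+2\leq j\leq q^m$. Then some $j$ of the subspaces $U_a$ form a balanced partial $2$-spread.
\end{lemma}
\begin{proof}
By~\eqref{eq:S}, it suffices to find a $2$-null function $K\to F$ with exactly $z=q^m-j$ zeros. We use Remark~\ref{rmk:null} throughout.

Let $q\geq4$. Constants on a line and polynomials of degree at most $2q-5$ on a plane are $2$-null. Write $z=qu+z_0$ with $0\leq z_0<q$. On one plane, with coordinates $x,y$, take the constant $1$ if $z_0=0$, an anisotropic quadratic form if $z_0=1$, and
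\[
y\prod_{c\in I}(x-c)-1,\qquad\text{where $I\subseteq F$ and $|I|=q-z_0$},
\]
if $z_0\geq2$. This polynomial has exactly $z_0$ zeros and degree at most $q-1\leq2q-5$. Partition the rest of $K$ into $q^{m-1}-q$ lines. Since $u\leq q^{m-1}-q^{m-2}\leq q^{m-1}-q$, we can assign the value $0$ on $u$ of these lines and the value $1$ on the others.

Let $q=3$. We first construct polynomials of degree at most three on $F^3$ with any number of zeros from $0$ to $16$. Consider
\[
f(x,y,v)=xv^2+g(x,y),
\]
where $g:F^2\to F$ has sum zero. The reduced polynomial of such a $g$ has no term $x^2y^2$, so $f$ has degree three. Above each of the six points $(x,y)$ with $x\neq0$, the function $f$ has $0$, $1$, or $2$ zeros according as $g(x,y)$ is $x$, $0$, or $-x$. Above each of the three points with $x=0$, it has three zeros if $g$ vanishes there, and none otherwise.

Every element of $\F_3$ is a sum of two nonzero elements. So we may choose $g$ freely outside two of the points with $x=0$, and use nonzero values at those two points to make the sum zero. This gives every number of zeros from $0$ to $15$. To obtain $16$, put $g=-x$ at five of the points with $x\neq0$ and $g=x$ at the sixth. These six values have nonzero sum. Cancel it at one point with $x=0$, and put $g=0$ at the other two.

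These polynomials are $2$-null on a $3$-dimensional subspace. If $m=3$, then $z\leq16$ and we are done. If $m\geq4$, write $z=9u+z_0$ with $0\leq z_0\leq8$, and use a polynomial with $z_0$ zeros on one such subspace. Partition the rest of $K$ into $3^{m-2}-3$ planes, on which constants are $2$-null. Since $u\leq3^{m-2}-3^{m-3}\leq 3^{m-2}-3$, we can assign $0$ on $u$ of the planes and $1$ on the others.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $e=1$, $N\geq4$, and $4\leq n\leq\mu(N)$. Then $F^N$ has a balanced partial $2$-spread of size $n$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:NS} applies to all dimensions when $t=2$, and it gives $\mu(N)=q^m+\mu(m)$. We use induction on $N$, starting from Lemma~\ref{lem:four}. Let $N\geq5$. If $n\leq q^{m-1}+1$, then $n\leq\mu(N-1)$ by~\eqref{eq:nu}, and we apply the induction hypothesis in a hyperplane. If $q^{m-1}+2\leq n\leq q^m$, we apply Lemma~\ref{lem:weights}. So assume that $n>q^m$.

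If $m\geq4$, put $n_1=\max\{4,n-q^m\}$. Then $n_1\leq\mu(m)$, so $K$ has a balanced partial $2$-spread of size $n_1$ by induction. As $q^m-3\leq n-n_1\leq q^m$, Lemma~\ref{lem:weights} supplies the remaining $n-n_1$ members.

If $m=3$, then $n=q^3+1$. For $q\geq4$, take $\lambda=1+c\pi$ with $c\notin\{0,1,-1\}$. For $q=3$, take $\lambda=1+\chi$, where $\chi$ is the indicator function of the subfield $F$ of $K$. In both cases $\lambda$ is $1$-null and has no zeros. Since the constant function on $K$ is $2$-null, we obtain from~\eqref{eq:S} and~\eqref{eq:pi} that
\[
S(\lambda\delta)=c\,(1\wedge\theta^2)\quad\text{if $q\geq4$},\qquad S(\lambda\delta)=-(1\wedge\theta)\quad\text{if $q=3$}.
\]
Thus $-S(\lambda\delta)$ is a nonzero bivector on a $2$-dimensional subspace of $K$. This subspace and the $q^3$ subspaces $U_a$ form a balanced partial spread.
\end{proof}

For $e\geq2$, the largest partial spreads of $K$ are not known in general. The following lemma avoids this difficulty, because it applies to every partial spread of $K$. Fix a basis $v_1,\ldots,v_m$ of $K$. Let $A_0$ consist of $0$, the vectors $v_i$, the vectors $v_i+v_j$ with $i<j$, and, if $b>2$, the vectors $\gamma v_i$ for one fixed $\gamma\in F\setminus\{0,1\}$. Evaluating at these points shows that a polynomial of degree at most two that vanishes on $A_0$ vanishes on all of $K$.
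\begin{lemma}\label{lem:absorb}
Let $e\geq2$, let $A_0\subseteq A\subseteq K$, and let $\Sp_0$ be any partial $t$-spread of $K$, possibly empty. Then $\{U_a:a\in A\}\cup\Sp_0$ is balanced.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:onto}
\{S(\lambda\delta):\ \lambda\text{ is $1$-null and supported in }A_0\}=\Lambda^2K.
\end{equation}
The left side is a subspace. Let $\beta$ be an alternating form on $K$, viewed as a linear functional on $\Lambda^2K$, that vanishes on it. By~\eqref{eq:S}, the quadratic form $Q(a)=\beta(a,\theta a)$ is orthogonal to every $1$-null function supported in $A_0$. So $Q$ agrees with an affine function on $A_0$, and hence on $K$. As $Q(0)=0$, the function $Q$ is additive, and polarizing gives
\[
\beta(\theta a,a')=\beta(a,\theta a')\qquad(a,a'\in K).
\]
Since $K=F(\theta)$, it follows that $\beta(a,a')=L(aa')$, where $L=\beta(1,\cdot)$. Now $L(a^2)=\beta(a,a)=0$, and every element of a finite field is a sum of two squares. So $\beta=0$, which proves~\eqref{eq:onto}.

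Next, let $M$ be the companion matrix of an irreducible polynomial of degree $e$ over $F$. It has no eigenvalue in $F$. In the basis $1,\theta,\ldots,\theta^{t-1}$ of $T$, let $\omega_1,\omega_2\in\Lambda^2T$ have the matrices
\[
\begin{pmatrix}0&I_e\\-I_e&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&M\\-M^{\top}&0\end{pmatrix}.
\]
As $e\geq2$, the matrix of $\delta$ is zero outside the upper left block. So $c_1\omega_1+c_2\omega_2+c\delta$ has determinant $\det(c_1I_e+c_2M)^2$, and
\begin{equation}\label{eq:nondeg}
c_1\omega_1+c_2\omega_2+c\delta\ \text{ is nondegenerate if }(c_1,c_2)\neq(0,0).
\end{equation}

To choose the coefficients, we borrow Jaeger's construction of nowhere-zero flows from two disjoint spanning trees~\cite{Ja}. Since $m\geq t\geq 4$, the set $A_0$ contains the disjoint affine bases
\begin{align*}
B_1&=\{0,\ v_1,\ v_1+v_2,\ v_2+v_3,\ \ldots,\ v_{m-1}+v_m\},\\
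B_2&=\{v_2,\ \ldots,\ v_m,\ v_2+v_4,\ v_1+v_3\}
\end{align*}
of $K$. For $i=1,2$, put $\lambda_i=1$ on $A\setminus B_i$ and $\lambda_i=0$ outside $A$. Because $B_i$ is an affine basis, the values on $B_i$ can be chosen to make $\lambda_i$ a $1$-null function. Then $(\lambda_1(a),\lambda_2(a))\neq(0,0)$ for all $a\in A$.

Give the members of $\Sp_0$ arbitrary nondegenerate bivectors, and let $\tau\in\Lambda^2K$ be their sum. By~\eqref{eq:inK} and~\eqref{eq:onto}, there is a function $\lambda$ supported in $A_0$ with
\[
S(\lambda\delta)=-\tau-S(\lambda_1\omega_1+\lambda_2\omega_2).
\]
The function $w=\lambda_1\omega_1+\lambda_2\omega_2+\lambda\delta$ vanishes outside $A$, and its values on $A$ are nondegenerate by~\eqref{eq:nondeg}. Since $S(w)+\tau=0$, the bivectors $w(a)^a$ complete the required choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (i) is contained in Lemma~\ref{lem:upper}.

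In (ii), we have $n>N/e\geq4$. For $e=1$, the claim follows from~\eqref{eq:nu} and Lemmas~\ref{lem:code} and~\ref{lem:lines}. For $e\geq2$, we use induction on $N$. If $N=2t$, then $n\leq q^2+1$. The case $e=1$, applied over $\F_q$, gives a nondegenerate $\F_q$-linear $\qc{n,n-4,3}_q$ code, and this is an $(n,2t)$-code.

Now let $N>2t$, so that $m\geq5$. If $n\leq b^{m-1}$, then $n\leq\nu(N-1)$, and we apply the induction hypothesis and Lemma~\ref{lem:code}. Suppose that $n>b^{m-1}$. The size of $A_0$ is $1+m+\binom m2$ if $b=2$, and $\binom{m+2}2$ otherwise. In both cases it is at most $b^{m-1}$. Choose $A\supseteq A_0$ of size $\min\{n,b^m\}$, and a partial $t$-spread $\Sp_0$ of $K$ of size $n-|A|\leq\mu(m)$. Lemmas~\ref{lem:absorb} and~\ref{lem:code} give the code.

For (iii), the number of pairs in question with second entry $N$ is at most $\mu(N)-\nu(N)$, which is nonnegative by~\eqref{eq:nu}. Write $N=r+jt$ with $0\leq r<t$ and $j\geq2$. Since $\mu(r+t)=1$, we have the telescoping sum
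\begin{equation}\label{eq:tel}
\sum_{i=2}^{j}\bigl(\mu(r+it)-\nu(r+it)\bigr)=\mu(N)-\frac{b^N-b^{t+r}}{b^t-1}-1.
\end{equation}
Counting nonzero vectors gives
\[
\mu(N)\leq\left\lfloor\frac{b^N-1}{b^t-1}\right\rfloor=\frac{b^N-b^r}{b^t-1}.
\]
So the right side of~\eqref{eq:tel} is at most $b^r-1$, for every $j$. The total number of pairs is therefore at most $\sum_{r<t}(b^r-1)<b^t=q^2$. If $t>(b^r-1)/(b-1)$, then the right side of~\eqref{eq:tel} is zero by Theorem~\ref{thm:NS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\F_q$-linear codes, which include all stabilizer codes when $q$ is prime, take $b=q$, $t=2$, and $N=s$. Then $r\in\{0,1\}$. For arbitrary stabilizer codes with $q=4$, take $b=2$, $t=4$, and $N=2s$. Then $r\in\{0,2\}$. In each case $t>(b^r-1)/(b-1)$. By Theorem~\ref{thm:general}, a code exists if and only if $s\geq4$ and $n\leq\mu_b(N,t)$, and it can then be chosen nondegenerate. By Theorem~\ref{thm:NS}, $\mu_b(N,t)$ is the right side of~\eqref{eq:main}.
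\end{proof}

\section{Concluding Remarks}\label{sec:conc}
Our results show how close stabilizer codes come to the quantum Hamming bound over an arbitrary field.
\begin{cor}\label{cor:hamming}
Let $q\geq3$ be a prime power and $4\leq s<n$. The inequality
\[
1+n(q^2-1)\leq q^s
\]
is necessary for the existence of an $\qc{n,n-s,3}_q$ code. It is also sufficient, unless $s$ is odd and $n$ is one of the $q-1$ largest integers that satisfy it.
\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{thm:general}(i), with $b$ prime, by counting vectors. For even $s$, the inequality is~\eqref{eq:main}. For odd $s$, its largest solution is $(q^s-q)/(q^2-1)$, which exceeds the bound in~\eqref{eq:main} by $q-1$. Now use the $\F_q$-linear codes of Theorem~\ref{thm:main}.
\end{proof}

If $q$ is an odd prime or $q=4$, then none of the $q-1$ remaining lengths occurs. For the other prime powers, they do not occur for $\F_q$-linear codes, but we do not decide them for additive codes. By Theorem~\ref{thm:general}, this question is equivalent, up to finitely many cases for each $q=p^e$ with $p$ prime, to determining $\mu_p(es,2e)$. We do not know whether any of the possible exceptions in Theorem~\ref{thm:general}(iii) is an actual one. Our upper bounds use the stabilizer, so they say nothing about nonadditive codes.

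\begin{remark}
For $q=2$, a $2$-dimensional space has only one nonzero bivector. Whether a partial spread is balanced is then decided by its members alone, and none of the choices made in Section~\ref{sec:3} is available. This accounts for the difference between Theorems~\ref{thm:binary} and~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{An} J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe, \emph{Math. Z.} 60 (1954), 156--186.
\bibitem{AK} A. Ashikhmin and E. Knill, Nonbinary quantum stabilizer codes, \emph{IEEE Trans. Inform. Theory} 47 (2001), 3065--3072.
\bibitem{BCH} S. Ball, A. Centelles, and F. Huber, Quantum error-correcting codes and their geometries, arXiv:2007.05992.
\bibitem{Be} A. Beutelspacher, Partial spreads in finite projective spaces and partial designs, \emph{Math. Z.} 145 (1975), 211--229.
\bibitem{BE} J. Bierbrauer and Y. Edel, Quantum twisted codes, \emph{J. Combin. Des.} 8 (2000), 174--188.
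\bibitem{BFGMP} J. Bierbrauer, G. Faina, M. Giulietti, S. Marcugini, and F. Pambianco, The geometry of quantum codes, \emph{Innov. Incidence Geom.} 6/7 (2008), 53--71.
\bibitem{CRSS} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane, Quantum error correction via codes over GF(4), \emph{IEEE Trans. Inform. Theory} 44 (1998), 1369--1387.
\bibitem{CL} G. Chen and R. Li, Ternary self-orthogonal codes of dual distance three and ternary quantum codes of distance three, \emph{Des. Codes Cryptogr.} 69 (2013), 53--63.
\bibitem{Go} D. Gottesman, \emph{Stabilizer codes and quantum error correction}, Ph.D. thesis, Caltech, 1997.
\bibitem{Go2} D. Gottesman, Pasting quantum codes, arXiv:quant-ph/9607027.
\bibitem{GR} M. Grassl and M. R\"otteler, Quantum MDS codes over small fields, arXiv:1502.05267.
\bibitem{HP} S. J. Hong and A. M. Patel, A general class of maximal codes for computer applications, \emph{IEEE Trans. Comput.} C-21 (1972), 1322--1331.
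\bibitem{Ja} F. Jaeger, Flows and generalized coloring theorems in graphs, \emph{J. Combin. Theory Ser. B} 26 (1979), 205--216.
\bibitem{JLLX} L. Jin, S. Ling, J. Luo, and C. Xing, Application of classical Hermitian self-orthogonal MDS codes to quantum MDS codes, \emph{IEEE Trans. Inform. Theory} 56 (2010), 4735--4740.
\bibitem{KKKS} A. Ketkar, A. Klappenecker, S. Kumar, and P. K. Sarvepalli, Nonbinary stabilizer codes over finite fields, \emph{IEEE Trans. Inform. Theory} 52 (2006), 4892--4914.
\bibitem{Ku} S. Kurz, Improved upper bounds for partial spreads, \emph{Des. Codes Cryptogr.} 85 (2017), 97--106.
\bibitem{LX} R. Li and Z. Xu, Construction of $\qc{n,n-4,3}_q$ quantum codes for odd prime power $q$, \emph{Phys. Rev. A} 82 (2010), 052316.
\bibitem{Li} F. Liang, Self-orthogonal codes with dual distance three and quantum codes with distance three over $\F_5$, \emph{Quantum Inf. Process.} 12 (2013), 3617--3623.
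\bibitem{NS} E. L. N\u{a}stase and P. A. Sissokho, The maximum size of a partial spread in a finite projective space, \emph{J. Combin. Theory Ser. A} 152 (2017), 353--362.
\bibitem{Ra} E. M. Rains, Nonbinary quantum codes, \emph{IEEE Trans. Inform. Theory} 45 (1999), 1827--1832.
\bibitem{SK} P. K. Sarvepalli and A. Klappenecker, Nonbinary quantum Reed--Muller codes, in \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2005, 1023--1027.
\bibitem{YBDCO} S. Yu, J. Bierbrauer, Y. Dong, Q. Chen, and C. H. Oh, All the stabilizer codes of distance 3, \emph{IEEE Trans. Inform. Theory} 59 (2013), 5179--5185.
\end{thebibliography}
\end{document}
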